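\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ess}{ess}

\title{The discrete spectrum of the plasmonic problem for polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
On the energy space, the Neumann--Poincar\'e operator of a Lipschitz polyhedron in $\R^3$ has an interval as its essential spectrum. We prove that for convex polyhedra the rest of the spectrum is finite. In general, isolated eigenvalues can accumulate at an endpoint of the interval only if it equals $(1-\beta/\pi)/2$ for a dihedral angle $\beta$, and they do so almost exponentially fast. We construct polyhedra for which accumulation occurs, at no more than exponential speed.
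\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\Omega\subset\R^3$ be a bounded, simply connected Lipschitz polyhedron of relative permittivity $\epsilon$. A static plasmon is a non-zero potential of finite energy which is harmonic off $\partial\Omega$, has matching traces, and whose exterior normal derivative is $\epsilon$ times its interior one. A single layer ansatz turns this into the eigenvalue problem, with parameter $\lambda=(\epsilon+1)/(2(\epsilon-1))$, for the adjoint $K^*$ of the Neumann--Poincar\'e operator
\[
Ku(x)=\frac1{4\pi}\int_{\partial\Omega}\frac{(y-x)\cdot n_y}{|x-y|^3}\,u(y)\,dS(y).
\]
All spectra in this paper refer to the energy space $\mathcal E(\partial\Omega)\simeq H^{-1/2}(\partial\Omega)$, or to its analogues for cones and spherical polygons. There $K^*$ is self-adjoint, with the same spectrum as $K$ on $H^{1/2}(\partial\Omega)$.

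Singularities of the boundary create essential spectrum. It is known for polygons \cite{PP17,BZ19,Per21}, circular conical points \cite{HP18} and wedges \cite{Per19}. Polyhedra were treated by de Le\'on-Contreras and Perfekt \cite{LP}, whose main theorems we now state. To an edge $e$ with interior dihedral angle $\beta_e$ we attach the signed number
\[
\kappa_e=\tfrac12(1-\beta_e/\pi).
\]
Let $\Gamma$ be a Lipschitz polyhedral cone, let $\kappa=\max_e|\kappa_e|$, and let $H(i\xi)$ be the double layer operator of $-\Delta_{S^2}+1/4+\xi^2$ on $\Gamma\cap S^2$. Then $\sigma_{\ess}(H(i\xi))=[-\kappa,\kappa]$, and there are $0\le\mu_\pm<1/2$ such that
\begin{equation}\label{eq:cone}
\sigma(K^*_\Gamma)=\bigcup_{\xi\in\R}\sigma(H(i\xi))=[-\mu_-,-\kappa)\cup[-\kappa,\kappa]\cup(\kappa,\mu_+].
\end{equation}
The outer intervals may be empty. For convex cones, $\max\sigma(K_\Gamma^*)=\max\sigma(H(0))$. Finally, if $\Gamma_v$ denotes the tangent cone at the vertex $v$ of $\Omega$, then
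\begin{equation}\label{eq:ess}
\sigma_{\ess}(K^*)=\bigcup_v\sigma(K^*_{\Gamma_v})=:[a,b],\qquad -\tfrac12<a<0<b<\tfrac12 .
\end{equation}
One inclusion in \eqref{eq:ess} has recently been extended to general blow-up limits by Jung \cite{Jung}.

These results determine $\sigma(K^*)$ only up to a sequence of isolated eigenvalues, whose number and speed of convergence are left open. Isolated eigenvalues have been observed numerically for elongated rectangles \cite{HKL17}, and there are non-polyhedral surfaces with infinitely many embedded eigenvalues \cite{LPS22}. We know of no earlier upper bound on the number of isolated eigenvalues of a polyhedron.

\subsection{Results}
Our main theorem strengthens \eqref{eq:ess} to a statement about the whole spectrum. Eigenvalues are always counted with multiplicity.

\begin{main}\label{thm:A}
Let $\Omega$ be a Lipschitz polyhedron, and let $[a,b]$ be as in \eqref{eq:ess}.
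\begin{itemize}
\item[i)] If $b\ne\kappa_e$ for every edge $e$, then the spectral subspace of $K^*$ for $[b,1/2]$ is finite-dimensional. If $a\neq\kappa_e$ for every edge $e$, the same holds for $[-1/2,a]$.
\item[ii)] If $\Omega$ is convex, then both hypotheses hold. Hence $\sigma(K^*)$ consists of $\bigcup_v\sigma(K^*_{\Gamma_v})$ and finitely many eigenvalues.
\item[iii)] In all cases, the eigenvalues $\lambda_n\notin[a,b]$, ordered by decreasing distance to $[a,b]$, satisfy
\[
\dist(\lambda_n,[a,b])\le Ce^{-cn/\log n},\qquad n\ge2,
\]
with constants $c,C>0$ depending on $\Omega$.
\end{itemize}
\end{main}

The sign of $\kappa_e$ matters here. By \eqref{eq:cone} both $\kappa_e$ and $-\kappa_e$ lie in $[a,b]$, but only the former can attract isolated eigenvalues. The next theorem shows that the hypothesis of i) cannot be dropped, and that it is the weakest possible if one asks for stability under small flat dents and bumps.

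\begin{main}\label{thm:B}
Suppose that $b=\kappa_e$ (respectively $a=\kappa_e$) for some edge $e$. By removing (respectively attaching) an arbitrarily small tetrahedron, one obtains a Lipschitz polyhedron with the same essential spectrum and with infinitely many eigenvalues above $b$ (respectively below $a$). They satisfy $\dist(\lambda_n,[a,b])\ge e^{-Cn}$. Moreover, there is a Lipschitz polyhedron with $b=\kappa_e=11/24$.
\end{main}

Thus the rate in iii) is optimal up to the factor $\log n$. We have not been able to decide whether this factor can be removed. We also sharpen \eqref{eq:cone}, and show that the formula for $\mu_+$ in \cite{LP} fails without convexity.

\begin{main}\label{thm:C}
Every convex polyhedral cone, other than a wedge or a half-space, satisfies $\mu_+>\kappa$. There is a non-convex Lipschitz polyhedral cone with $\max\sigma(H(0))=\kappa<\mu_+$.
\end{main}

For the octant, the first assertion agrees with the numerical value $\mu_+\approx0.347>1/4$ of \cite{HP13}.

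One mechanism underlies all three theorems. The equation $\lambda=\kappa_e$ says that $\epsilon\beta_e+(2\pi-\beta_e)=0$, so that the permittivity has mean zero around $e$. Charge can then be placed along $e$ at no cost in the quadratic form of $K^*-\lambda$. We show that these line charges are the only obstruction to compactness at the endpoints of $[a,b]$.

We borrow the energy formulation from \cite{KPS07}, the Mellin reduction from \cite{LP}, the IMS localization formula from the theory of Schr\"odinger operators \cite{CFKS}, and the use of reflections from the $T$-coercivity method \cite{BCC12}. The separation of variables in Lemma~\ref{lem:wedge} is classical \cite{DM72,Per19}.

\subsection{Organization}
Section~\ref{sec:prelim} introduces the quadratic forms and proves local estimates. Section~\ref{sec:cones} treats cones. In Section~\ref{sec:loc} we prove parts i) and iii) of Theorem~\ref{thm:A}. The remaining statements are proved in Section~\ref{sec:ex}.

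\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Quadratic forms}
We treat two settings at once. Either $M=\R^3$, $V=0$ and $\HH=\dot H^1(\R^3)\subset L^6(\R^3)$, or $M=S^2$, $V\ge1/4$ and $\HH=H^1(S^2)$. Unmarked norms are $L^2$-norms. Constants are independent of $V$ unless $V$ is restricted to a bounded range.

A \emph{partition} $D=(D_+,D_-)$ consists of the two sides of a Lipschitz polyhedral surface in $\R^3$, or of a geodesic polygon in $S^2$. Wedges and half-spaces count as cones, and the \emph{link} of a cone is its trace on $S^2$. Fix $R>1$, let $\nu=R$ on $D_+$ and $\nu=-1$ on $D_-$, and put
\[
E_\pm(u)=\int_{D_\pm}|\nabla u|^2+V|u|^2,\qquad E=E_++E_-,\qquad q=RE_+-E_-.
\]
The same letters denote the associated sesquilinear forms.

Each $u\in\HH$ splits as $u=u_0+u_++u_-$, where $u_\pm$ lies in the closure of $C_c^\infty(D_\pm)$, and $u_0$ lies in the space $\HH_0$ of solutions to $(-\Delta+V)u_0=0$ in $D_+\cup D_-$. This splitting is orthogonal for both $E$ and $q$. Define
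\begin{gather*}
\eta(u)=E(u_-)^{1/2}=\sup\{|E(u,y)|:y\in C_c^\infty(D_-),\ E(y)\le1\},\\
p(u)=q(u)+2\eta(u)^2=q(u_0)+RE(u_+)+E(u_-).
\end{gather*}
We write $p_V$, $q_V$, $\eta_V$ when $V$ needs to be displayed. The partition is \emph{admissible} if $q\ge0$ on $\HH_0$; on $S^2$ we require this for every $V\geq1/4$. In that case $p\ge\eta^2$, and the involution $Ju=u-2u_-$ satisfies
\begin{equation}\label{eq:J}
p(Ju)=p(u),\qquad p(u,v)=q(u,Jv),\qquad |q(u,v)|^2\le p(u)p(v).
\end{equation}

For any partition, if $\tilde u\in\HH$ agrees with $u$ on $D_+$, then
\begin{equation}\label{eq:ext}
p(u)=q(\tilde u)+E(u_-)+E(\tilde u_-)\ge q(\tilde u)+\tfrac12E(u-\tilde u).
\end{equation}
Admissibility therefore follows if each $u$ has such a $\tilde u$ with $q(\tilde u)\ge0$.

If $D_+$ has opening $\beta$ at an edge (on $S^2$, at a corner), we put $k=(2\pi-\beta)/\beta$. The edge or corner is \emph{resonant} if $k=R$.

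The single layer potential maps the energy space unitarily onto $(\HH_0,E)$. It carries the quadratic form of $K^*$, or of $H^*(i\xi)$ when $V=1/4+\xi^2$, to one half of the exterior energy minus the interior energy \cite{KPS07,LP}. We use the following two choices:
\begin{equation}\label{eq:choice}
D_+=\Omega,\quad R=\frac{1+2b}{1-2b};\qquad\qquad D_+=\R^3\setminus\overline\Omega,\quad R=\frac{1-2a}{1+2a}.
\end{equation}
Then $q|_{\HH_0}$ is the form of $(R+1)(b-K^*)$, respectively of $(R+1)(K^*-a)$. An edge is resonant exactly when $\kappa_e=b$, respectively $\kappa_e=a$.

By \eqref{eq:cone}, and \cite{Per19} for wedges, an admissible cone has an admissible link and satisfies $1/R\le k\le R$ at every edge. By \eqref{eq:ess} and Lemma~\ref{lem:wedge} below, all tangent cones of $\Omega$ are admissible for either choice in \eqref{eq:choice}.

\subsection{Cut-off functions}
\begin{lemma}\label{lem:ims}
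Let $\chi_j$ be finitely many smooth real functions with $\sum\chi_j^2=1$, whose gradients are supported in a compact set $S$. Let $p_j$ be the form of a partition $D^j$ that agrees with $D$ near $\supp\chi_j$. Then
\begin{equation}\label{eq:ims}
\sum_jp_j(\chi_ju)\le q(u)+C\eta(u)^2+C\|u\|_{L^2(S)}^2 .
\end{equation}
If $D$ is admissible, $\chi\in C_c^\infty(M)$ is real, and $D'$ agrees with $D$ near $\supp\chi$, then
\begin{equation}\label{eq:mult}
p'(\chi u)\le C\big(p(u)+\|u\|^2_{L^2(\supp\nabla\chi)}\big).
\end{equation}
\end{lemma}
\begin{proof}
The identity $\sum|\nabla(\chi_ju)|^2=|\nabla u|^2+|u|^2\sum|\nabla\chi_j|^2$ gives $\sum q_j(\chi_ju)\le q(u)+C\|u\|^2_{L^2(S)}$. If $y\in C_c^\infty(D^j_-)$, then $\chi_jy\in C_c^\infty(D_-)$ and
\[
E(\chi_ju,y)=E(u,\chi_jy)+\int u\,(2\nabla\chi_j\cdot\nabla\bar y+\bar y\Delta\chi_j).
\]
Hence $\eta_j(\chi_ju)\le C(\eta(u)+\|u\|_{L^2(S)})$, which proves \eqref{eq:ims}. For \eqref{eq:mult}, normalize so that $|\chi|\le1/2$, and apply \eqref{eq:ims} to $\chi$ and $\sqrt{1-\chi^2}$ with the partitions $D'$ and $D$.
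\end{proof}

\subsection{Wedges}
Let $r$ be the distance to the $x_3$-axis and $\phi$ the angle around it. In both settings, let $W$ be the partition with $W_+=\{0<\phi<\beta\}$. We split $E=A+B$, where $B(u)=\int r^{-2}|\partial_\phi u|^2$, and likewise $E_\pm=A_\pm+B_\pm$.

\begin{lemma}\label{lem:wedge}
If $1/R\le k\le R$, then $W$ is admissible. Moreover:
\begin{itemize}
\item[i)] if $k<R$, then $A\le Cp$;
\item[ii)] if $k>1/R$, then $B\le Cp$;
\item[iii)] if $k=R$, then $|E(u,\psi)|\le Cp(u)^{1/2}\big(E(\psi)^{1/2}+\|\psi/r\|\big)$ for $u,\psi\in\HH$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend $u|_{W_+}$ by $\tilde u(\phi)=u((2\pi-\phi)/k)$ for $\beta<\phi<2\pi$, keeping the other variables fixed. Then $A_-(\tilde u)=kA_+(u)$ and $B_-(\tilde u)=B_+(u)/k$. By \eqref{eq:ext},
\[
p(u)\ge(R-k)A_+(u)+(R-1/k)B_+(u)+\tfrac12E(u-\tilde u).
\]
This gives admissibility, i) and ii).

For iii), regard $u$ as a function of $\phi$ with values in the weighted $L^2$-space $\mathfrak h$ of the remaining variables for which $\|u/r\|^2=\int\|u\|_{\mathfrak h}^2\,d\phi$. Smooth functions with compact support off the axis are dense in $\HH$. For them,
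\[
A(u)=\int\|Lu\|_{\mathfrak h}^2\,d\phi,\qquad B(u)=\int\|\partial_\phi u\|^2_{\mathfrak h}\,d\phi,
\]
where $L\geq0$ is the square root of a Friedrichs extension and is injective. The spectral theorem for $L$ expresses $E$, $q$ and $p$ as direct integrals of the corresponding forms $E^s$, $q^s$, $p^s$ on the circle, where $E^s(f)=\int|f'|^2+s^2|f|^2$ and $s>0$.

On the circle, $\HH_0$ is spanned by one function that is even and one that is odd about $\beta/2$. These are orthogonal for $E^s_\pm$. Their ratios $E^s_-/E^s_+$ are $\tanh(ks\beta/2)/\tanh(s\beta/2)$ and its reciprocal, and both are at most $k-c\min(1,s^2)$. Hence $p^s\ge c\min(1,s^2)E^s$, and so
\[
s^2\|f\|\|g\|\le Cp^s(f)^{1/2}(1+s)\|g\|.
\]
Integration in $s$ gives the required bound for $A(u,\psi)$, and ii) gives it for $B(u,\psi)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $D$ be an admissible cone or its link. Let $Q$ be a compact set avoiding the vertex and the resonant edges (or corners), and let $Q'$ be a compact neighbourhood of $Q$. Then the functions with $p(u)+\|u\|^2_{L^2(Q')}\le1$ lie in a compact subset of $L^2(Q)$ that is independent of $V$.
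\end{lemma}
\begin{proof}
Near a point off the edges, $D$ agrees with a wedge with $k=1$. By \eqref{eq:mult} and Lemma~\ref{lem:wedge} i), ii), the functions are bounded in $H^1$ there. Near a point of a non-resonant edge we get instead $A(\chi u)\le C$ for a cut-off $\chi$. Hardy's inequality $\int r^{-1}|\chi u|^2\le CA(\chi u)$ then prevents concentration at the edge. Now apply Rellich's theorem.
\end{proof}

\subsection{Line charges}
Let $\Phi=(-\Delta)^{-1}$ denote the Newtonian potential. A charge on the axis has infinite energy, so we spread it in the variables $(x_1,x_2)$ by means of
\begin{equation}\label{eq:g}
g_\Lambda=\frac{\mathbf 1_{\{e^{-2\Lambda}<r<e^{-\Lambda}\}}}{2\pi\Lambda r^2},\qquad \int_{\R^2}g_\Lambda=1,\qquad \|rg_\Lambda\|^2_{L^2(\R^2)}=\frac1{2\pi\Lambda}.
\end{equation}

\begin{lemma}\label{lem:line}
Let $W$ be a resonant wedge in $\R^3$, with form $q_W$. Let $w\in\HH$ be axisymmetric, with $\Delta w\in L^2$ of compact support. Then
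\[
q_W(w)=0,\qquad |q_W(w,u)|\le C\|r\Delta w\|E(u)^{1/2}\quad(u\in\HH).
\]
If $D$ agrees with $W$ on a rotation invariant neighbourhood of $\supp\Delta w$, then $\eta(w)\le C\|r\Delta w\|$ for the partition $D$.
\end{lemma}
\begin{proof}
Resonance means that $\int_0^{2\pi}\nu\,d\phi=0$, so $q_W(w)=0$. Since $\partial_\phi w=0$, integration by parts gives $q_W(w,u)=-\int\nu\,\bar u\,\Delta w$. In this integral we may subtract from $u$ its mean over each circle around the axis, and then apply Poincar\'e's inequality on these circles. The same inequality bounds $E(w,y)=-\int\bar y\Delta w$ for $y\in C_c^\infty(D_-)$, because $y$ vanishes somewhere on each circle in $\supp\Delta w$.
\end{proof}

\section{Analysis on polyhedral cones}\label{sec:cones}
\subsection{Estimates on the spherical polygon}
Fix an admissible cone and consider its link. Throughout this section, $Y$ denotes one of the following operators: multiplication by $\mathbf 1_Q$, where $Q\subset S^2$ is compact and contains no resonant corner; or $\mathbf 1_O\,r^{-1}\partial_\phi$, where $O$ is a small cap around a resonant corner, placed on the $x_3$-axis.

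\begin{lemma}\label{lem:link}
The following hold for $u\in H^1(S^2)$ and $V\geq1/4$.
\begin{itemize}
\item[i)] $\|Yu\|^2\le C\big(p_V(u)+e^{-c\sqrt V}\|u\|^2\big)$.
\item[ii)] For each $V_0$, the set of $u$ such that $p_V(u)+\|u\|^2\le1$ for some $V\le V_0$ is precompact in $L^2(S^2)$.
\item[iii)] There are orthogonal projections $\Pi_V$ of $L^2(S^2)$, of uniformly bounded rank, such that
\[
V\|u\|^2\le C\big(p_V(u)+V\|\Pi_Vu\|^2\big).
\]
If no corner is resonant, then $\Pi_V=0$ for large $V$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a partition of unity $\sum\chi_i=1$, subordinate to small caps in which $D$ agrees with a wedge. We arrange that near each corner one of the $\chi_i$ is identically $1$. Enlarge $Q$ (or choose it) to contain every $\supp\nabla\chi_i$, and put $m=p_V(u)+\|u\|^2_{L^2(Q)}$. By \eqref{eq:mult} and Lemma~\ref{lem:wedge}, we have $V\|\chi_iu\|^2\le Cm$ in the non-resonant caps, and $B(\chi_iu)\le Cm$ in the resonant ones.

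Let $\omega_i$ be a resonant corner, and let $\psi\in H^{3/2}(S^2)$ vanish at $\omega_i$. Then
\begin{equation}\label{eq:charge}
|E(\chi_iu,\psi)|\le Cm^{1/2}\big(V^{1/2}\|\psi\|+V^{-1/4}\|\psi\|_{H^{3/2}}\big).
\end{equation}
To see this, cut $\psi$ off near $-\omega_i$ and apply Lemma~\ref{lem:wedge} iii). The bracket controls $E(\psi)^{1/2}$ by interpolation. It controls $\|\psi/r\|$ trivially where $r>V^{-1/2}$, and by $|\psi|\le Cr^{1/2}\|\psi\|_{H^{3/2}}$ where $r<V^{-1/2}$.

Let $G_i$ be the Green function of $-\Delta+V$ on $S^2$ with pole $\omega_i$. For $f\perp G_i$ in $L^2$, we may take $\psi=(-\Delta+V)^{-1}f$ in \eqref{eq:charge}. This gives $|\langle\chi_iu,f\rangle|\le C(m/V)^{1/2}\|f\|$. If $g_i$ is the orthogonal projection of $\chi_iu$ onto $\mathbb CG_i$, we conclude that
\begin{equation}\label{eq:dec}
V\Big\|u-\sum_{\omega_i\text{ resonant}}g_i\Big\|^2\le Cm .
\end{equation}
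The Gaussian heat kernel bound gives $G_i\le Ce^{-c\sqrt V}$ on $Q$, while $\int G_i=1/V$. Hence $\|g_i\|_{L^2(Q)}\le Ce^{-c\sqrt V}\|u\|$, with a smaller $c$. For large $V$ we can therefore use \eqref{eq:dec} to absorb the term $\|u\|^2_{L^2(Q)}$ in $m$, obtaining
\[
m\le C\big(p_V(u)+e^{-c\sqrt V}\|u\|^2\big).
\]
For bounded $V$ this is trivial. This proves i). Together with \eqref{eq:dec}, it also proves iii) for large $V$, with $\Pi_V$ the projection onto the span of the $G_i$.

For ii), note that \eqref{eq:charge} and the bound on $\|u\|$, which takes care of constant $\psi$, show that $(-\Delta+V)(\chi_iu)$ is bounded in $H^{-3/2}$. Thus $u$ is bounded in $H^{1/2}$ near the resonant corners, and Lemma~\ref{lem:local} applies elsewhere. Finally, ii) yields a finite rank projection $\Pi$ with $\|u-\Pi u\|^2\le\frac12(p_V(u)+\|u\|^2)$ for all $V\le V_0$. This proves iii) for bounded $V$.
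\end{proof}

Fix $V_1\ge1/4$, and let $X$ be the completion of $H^1(S^2)$ in the norm
\[
\|u\|_X^2=p_{V_1}(u)+V_1\|\Pi_{V_1}u\|^2 .
\]
By Lemma~\ref{lem:link}, the inclusion extends to a compact operator $\iota\colon X\to L^2$ of norm at most $CV_1^{-1/2}$, and $Y$ extends boundedly to $X$. The involution $J$ associated with $V_1$ is bounded on $X$, since $\|u_-\|_X^2\le2E(u_-)\le2p_{V_1}(u)$. All these bounds are uniform in $V_1$. Consequently $T=J^*\iota^*\nu\iota$ is compact on $X$, and $\|T\|\le C/V_1$.

\begin{lemma}\label{lem:res}
For $u\in H^1(S^2)$,
\[
\big\|(I+(V-V_1)T)u-V_1\iota^*\Pi_{V_1}u\big\|_X\le Cp_V(u)^{1/2}.
\]
The constant is uniform as long as $V/V_1$ and $V_1/V$ stay bounded.
\end{lemma}
\begin{proof}
By \eqref{eq:J}, the scalar product of the vector on the left with $v\in H^1(S^2)$ equals $q_V(u,Jv)$. Its modulus is at most $p_V(u)^{1/2}p_V(Jv)^{1/2}$. From the definitions,
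\[
q_V(v)\le q_{V_1}(v)+CV_1\|v\|^2,\qquad \eta_V(v)\le C\big(\eta_{V_1}(v)+V_1^{1/2}\|v\|\big).
\]
Hence $p_V(Jv)\le C\|Jv\|_X^2\le C\|v\|_X^2$.
\end{proof}

\subsection{Estimates on the cone}
For $Z\in\dot H^1(\R^3)$, put $F(t,\omega)=e^{-t/2}Z(e^{-t}\omega)$ and $\hat F(\xi)=(2\pi)^{-1/2}\int e^{-i\xi t}F(t)\,dt$. Then $\|F\|=\|Z/|x|\|$ and $\|e^{-t}F\|=\|Z\|$. The energies $E_\pm(Z)$ are the integrals of $|\partial_tF|^2+|\nabla_\omega F|^2+|F|^2/4$ over the two parts of $\R\times S^2$. The condition of vanishing on $D_+$ decomposes under the Fourier transform, and therefore
\begin{equation}\label{eq:mellin}
p(Z)=\int_\R p_{V}(\hat F(\xi))\,d\xi,\qquad V=\tfrac14+\xi^2 .
\end{equation}
In the rest of this section, $V$ and $\xi$ are always related in this way.

\begin{proposition}\label{prop:compact}
Suppose that no edge of the cone is resonant. Then the set of $Z$ that are supported in a fixed ball and satisfy $p(Z)\le1$ is precompact in $L^2(\R^3)$.
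\end{proposition}
\begin{proof}
After a dilation, $F$ is supported in $t\ge0$. Choose $V_1$ so that $\Pi_V=0$ for $V\ge V_1$. Since $T$ is compact, $(I+(V-V_1)T)^{-1}$ is meromorphic in $V$. By Lemma~\ref{lem:res}, there is a non-zero polynomial $P$, with all its zeros in $[1/4,V_1]$, such that $|P(V)|\|u\|\le Cp_V(u)^{1/2}$ on that interval. Put
\[
m(\xi)=P(\tfrac14+\xi^2)(\xi-i)^{-2\deg P}.
\]
Using Lemma~\ref{lem:link} iii) for $V\ge V_1$, we obtain
\[
(1+\xi^2)|m(\xi)|^2\|u\|^2\le Cp_V(u),\qquad\xi\in\R .
\]

Define $G$ by $\hat G=m\hat F$. By \eqref{eq:mellin}, $G$ is bounded in $H^1(\R;L^2(S^2))$, and $\int p_V(\hat G)\,d\xi\le C$. It is supported in $t\ge0$, because $m$ is bounded and holomorphic in the lower half-plane. High frequencies contribute uniformly little to $\|G\|$, and Lemma~\ref{lem:link} ii) applies to the others. Hence $\|G-\Pi G\|$ can be made uniformly small by a finite rank projection $\Pi$ of $L^2(S^2)$. By Rellich's theorem, the functions $e^{-t}G$ form a precompact set in $L^2$.

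Finally, the Fourier transform of $e^{-t}F$ is that of $e^{-t}G$ divided by $m(\xi-i)$. The zeros of $m$ are real, so $1/m(\xi-i)$ is bounded for $\xi\in\R$. Thus the functions $e^{-t}F$ form a precompact set as well.
\end{proof}

When resonant edges are present, we have the following substitute.

\begin{proposition}\label{prop:codim}
Given $Y$ and $t_0>0$, there is a $C$ with the following property. For every $N\ge2$, the inequality
\[
\int_{-t_0}^{t_0}\|YF(t)\|^2\,dt\le C\big(p(Z)+4^{-N}\|Z/|x|\|^2\big)
\]
holds on a subspace of $\dot H^1(\R^3)$ of codimension at most $CN\log N$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:link} i), there is a $C_1$ such that
\[
\|Y\hat F(\xi)\|^2\le C\big(p_V(\hat F(\xi))+4^{-N}\|\hat F(\xi)\|^2\big),\qquad|\xi|>C_1N.
\]
Divide $[-C_1N,C_1N]$ into $O(\log N)$ intervals $I$, each contained in $\{|\xi-\xi_I|\le c_1V_I^{1/2}\}$, where $\xi_I\in I$ and $V_I=1/4+\xi_I^2$. Form $X$, $\iota$ and $T$ with $V_1=V_I$. If the constant $c_1$ is small, a Neumann series shows that
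\[
\mathcal G_I(\xi)=V_IY\big(1+(\xi^2-\xi_I^2)T\big)^{-1}\iota^*\colon L^2(S^2)\to L^2(S^2)
\]
is holomorphic, with norm at most $CN$, on the complex disc $|\xi-\xi_I|\le2c_1V_I^{1/2}$. By Lemma~\ref{lem:res},
\[
\|Y\hat F(\xi)-\mathcal G_I(\xi)\Pi_{V_I}\hat F(\xi)\|^2\le Cp_V(\hat F(\xi)),\qquad\xi\in I .
\]

In view of Plancherel's theorem and \eqref{eq:mellin}, it remains to estimate
\begin{equation}\label{eq:rest}
\sum_I\int_Ie^{i\xi t}\mathcal G_I(\xi)\Pi_{V_I}\hat F(\xi)\,d\xi,\qquad|t|\le t_0.
\end{equation}
We impose the conditions $\int_I\xi^j\Pi_{V_I}\hat F(\xi)\,d\xi=0$, for all $I$ and $0\le j\le C_2N$. These amount to $O(N\log N)$ scalar conditions. They allow us to subtract from $e^{i\xi t}\mathcal G_I(\xi)$ its Taylor polynomial of degree $C_2N$ at $\xi_I$. The function is bounded by $e^{CN}$ on the disc, so the remainder is at most $2^{-C_2N}e^{CN}$ on $I$. For a large integer $C_2$, the norm of \eqref{eq:rest} is thus at most $2^{-N}\|F\|$.
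\end{proof}

\section{Localization to $\partial\Omega$}\label{sec:loc}
Make either of the choices \eqref{eq:choice}. Cover $\partial\Omega$ by finitely many small balls with centres on $\partial\Omega$, such that in each ball $D$ agrees with its tangent cone $D^j$ at the centre. Choose a smooth partition $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$, where $\chi_j$ is supported in the $j$th ball and $\chi_0$ vanishes near $\partial\Omega$. We may assume that the function $\chi_v$ belonging to a vertex $v$ equals $1$ on a small ball $\mathcal B_v$ around $v$.

Let $\mathcal B$ be a ball containing $\overline\Omega$ and all the covering balls, and put $S=\overline{\mathcal B}\setminus\bigcup_v\mathcal B_v$. With $D^0=D$, every term on the left of \eqref{eq:ims} is non-negative, and $p_0(\chi_0u)\ge E(\chi_0u)$.

\subsection{Polyhedra without resonant edges}
\begin{proof}[Proof of Theorem~\ref{thm:A} i)]
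Let $\NN\subset\HH_0$ correspond to the spectral subspace in question. For $U\in\NN$ we have $q(U)\le0$ and $\eta(U)=0$, so \eqref{eq:ims} gives
\[
\sum_jp_j(\chi_jU)\le C\|U\|^2_{L^2(\mathcal B)}.
\]
Apply Proposition~\ref{prop:compact} for $j\ge1$ and Rellich's theorem for $j=0$. It follows that the unit ball of $\NN$ for the norm $\|\cdot\|_{L^2(\mathcal B)}$ is totally bounded. Hence $\dim\NN<\infty$.
\end{proof}

\subsection{The general case}
We first record an approximation property of axisymmetric harmonic functions.

\begin{lemma}\label{lem:axi}
Let $Q$ be a compact subset of a rotation invariant open set $O\subset\R^3$. For each $N\ge1$ there are at most $CN$ linear conditions which, imposed on an axisymmetric harmonic function $h$ in $O$, ensure that
\[
\sup_Q\,(|h|+|\nabla h|)\le4^{-N}\|h\|_{L^2(O)}.
\]
\end{lemma}
\begin{proof}
At a point off the axis, the equation $h_{rr}+h_r/r+h_{33}=0$ shows that $h$ vanishes to order $n$ as soon as $\partial_3^jh=\partial_3^j\partial_rh=0$ there for $j<n$. At a point on the axis, the conditions $\partial_3^jh=0$ suffice, by the expansion in zonal harmonics. Cover $Q$ by finitely many balls whose fourfold enlargements lie in $O$, and impose these conditions at their centres. Interior estimates then give $\sup_Q(|h|+|\nabla h|)\le C2^{-n}\|h\|_{L^2(O)}$.
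\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} iii)]
Let $\NN\subset\HH_0$ correspond to the eigenvalues at distance at least $2^{-N}$ beyond the chosen endpoint. This space is finite-dimensional, and $q\le-2^{-N}E$ on it. It suffices to prove that $\dim\NN\le CN\log N$ for large $N$.

We will impose $O(N\log N)$ linear conditions on $U\in\NN$ and show that they are incompatible with $E(U)=1$. Every function constructed below depends linearly on $U$. Estimates are written for $E(U)=1$, with constants independent of $N$ and $U$.

\emph{Step 1: extracting the line charges.}
Let $e$ be a resonant edge, placed on the $x_3$-axis, and let $W$ be its wedge. Choose a thin open cylinder $\TT$ around a compact segment of the open edge, slightly longer than $S\cap e$. We require that $D$ agree with $W$ in $\TT$, that the cylinders of different edges be disjoint, and that $\TT$ meet $\supp\chi_j$ only if $e$ does. Take cut-offs $\zeta,\tilde\zeta\in C_c^\infty(\TT)$, each a product of a decreasing function of $r$ and a function of $x_3$, with $\zeta=1$ near $S\cap e$ and $\tilde\zeta=1$ near $\supp\zeta$.

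Fix $\vartheta\in C_c^\infty(0,\beta)$ with integral $1$, and put
\[
U^\sharp(r,x_3)=\int\vartheta(\phi)U(r,\phi,x_3)\,d\phi,\qquad \gamma=\|r^{-1}\partial_\phi U\|_{L^2(\TT)}\le1 .
\]
The axisymmetric function $U^\sharp$ is bounded in $H^1(\TT)$, so $\mu=-\zeta\Delta U^\sharp$ is bounded in $H^{-1}$. Since $U$ is harmonic in $D_+$, we have $\Delta U^\sharp=r^{-2}\int\vartheta'\,\partial_\phi U\,d\phi$ off the axis. There, $\|r\mu\|\le C\gamma$.

Let $\rho$ be the projection of $\mu$ onto the axis, that is, $\langle\rho,\psi\rangle=\langle\mu,\psi_0\rangle$, where $\psi_0(x)=\psi(0,0,x_3)$. A smooth function $\psi-\psi_0$ is an $H^1(\TT)$-limit of its products with cut-offs that vanish near the axis. Therefore
\[
|\langle\mu-\rho,\psi\rangle|\le C\gamma\|(\psi-\psi_0)/r\|_{L^2(\TT)}\le C\gamma\|\psi\|_{H^{3/2}(\R^3)},
\]
where we used $H^{3/2}(\R^2)\subset C^{1/2}(\R^2)$ in each cross-section. Write
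\begin{equation}\label{eq:split}
U^\sharp=\Phi\rho+f+h,\qquad f=\Phi(\mu-\rho),\qquad h=U^\sharp-\Phi\mu .
\end{equation}
Then $\|f\|_{L^3(\TT)}\le C\|f\|_{H^{1/2}(\TT)}\le C\gamma$. The functions $\Phi\rho$ and $h$ are axisymmetric and bounded in $L^2(\TT)$. The former is harmonic off $\supp\zeta$, and the latter is harmonic near $S\cap e$. By Lemma~\ref{lem:axi}, $O(N)$ conditions ensure that $|h|\le4^{-N}$ on a fixed neighbourhood of $S\cap e$, and that
\[
\|\Delta(\tilde\zeta\Phi\rho)+\rho\|=\|[\Delta,\tilde\zeta]\Phi\rho\|\le4^{-N}.
\]

Let $w_e$ be obtained by convolving $\tilde\zeta\Phi\rho$ with a narrow mollifier in $x_3$, and then with $g_\Lambda$ in $(x_1,x_2)$ for a large $\Lambda$. By \eqref{eq:g}, and since $\dim\NN<\infty$, a single choice of these kernels gives, for all $U$ under consideration,
\[
\supp w_e\subset\TT,\qquad\|w_e-\tilde\zeta\Phi\rho\|\le4^{-N},\qquad\|r\Delta w_e\|\le C4^{-N}.
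\]

\emph{Step 2: subtracting them.}
Put $U'=U-\sum_ew_e$ and $s=\|U'\|_{L^2(S)}$. By Lemma~\ref{lem:line}, $q(U')\le-2^{-N}+C4^{-N}$ and $\eta(U')\le C4^{-N}$. For large $N$, \eqref{eq:ims} therefore yields
\begin{equation}\label{eq:key}
2^{-N}+\sum_jp_j(\chi_jU')\le Cs^2 .
\end{equation}
By Hardy's inequality, $\|\chi_vU'/|x-v|\|\le C$ for each vertex $v$. So when Proposition~\ref{prop:codim} is applied to $Z=\chi_vU'$, its right-hand side is at most $Cs^2$.

\emph{Step 3: near the resonant edges.}
In $\TT$ we have $|\partial_\phi U|^2=|\partial_\phi U'|^2\le\sum_j|\partial_\phi(\chi_jU')|^2$. For the balls centred on the open edge $e$ we apply Lemma~\ref{lem:wedge} ii). For the two endpoints we apply Proposition~\ref{prop:codim} with $Y=\mathbf 1_Or^{-1}\partial_\phi$, which is possible because $\TT$ is thin. After $O(N\log N)$ conditions, this gives $\gamma\le Cs$.

Let $S_\tau$ be the set of points of $S$ at distance less than $\tau$ from a resonant edge. For small $\tau$, \eqref{eq:split} shows that on the part of $S_\tau$ near $e$,
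\[
U'=(U-U^\sharp)+f+h+(\tilde\zeta\Phi\rho-w_e).
\]
We use Poincar\'e's inequality on circles for the first term and H\"older's inequality for the second, obtaining
\[
\|U'\|_{L^2(S_\tau)}\le C(\tau+\tau^{1/3})s+C4^{-N}.
\]
By \eqref{eq:key}, this is at most $s/3$ for a fixed small $\tau$ and all large $N$.

\emph{Step 4: away from the resonant edges.}
The compact set $Q=S\setminus S_\tau$ has a compact neighbourhood $Q'$ that avoids all vertices and resonant edges. Inside the balls $\mathcal B_v$ we use Proposition~\ref{prop:codim}, with $Y$ a multiplication operator. Outside $\mathcal B$ we use $E(\chi_0U')\le Cs^2$. After $O(N\log N)$ conditions, this gives $\|U'\|_{L^2(Q')}\le Cs$.

Now apply \eqref{eq:key} and Lemma~\ref{lem:local} to $\chi_jU'$ on $Q\cap\supp\chi_j$ for $j\geq1$, and Rellich's theorem for $j=0$. We find that $U'/s$ lies in a compact subset of $L^2(Q)$ that is independent of $N$. A bounded number of orthogonality conditions thus gives $\|U'\|_{L^2(Q)}\le s/3$.

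Steps 3 and 4 give $s\le2s/3$. Hence $s=0$, which contradicts \eqref{eq:key}.
\end{proof}

\section{Spectrum generated by line charges}\label{sec:ex}
\subsection{A geometric criterion}
\begin{proposition}\label{prop:crit}
Let $D$ be a partition of $\R^3$ with a resonant edge $e$, and let $W$ be the wedge of $e$. Suppose that some interior point $x_0$ of $e$ satisfies
\[
\dist(x_0,W_+\cap D_-)<\dist(x_0,W_-\cap D_+)\le\infty .
\]
Then for every $n\geq1$ there is an $n$-dimensional subspace of $\HH_0$ on which $q\le-e^{-Cn}E$.
\end{proposition}
\begin{proof}
After a translation and a dilation, we may assume that $x_0=0$ and $W_-\cap D_+\subset\{|x|>1\}$, while $W_+\cap D_-$ contains a set
\[
G=\{d_0<|x|<d,\ x/|x|\in O\},\qquad 0<d_0<d<1,
\]
where $O\subset S^2$ is open and non-empty. Fix $0<s<d_0$ such that $D=W$ in $\{|x|<s\}$. If $w\in\HH$ is axisymmetric, then $q_W(w)=0$, and hence
\begin{equation}\label{eq:diff}
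q(w)\le(R+1)\Big(\int_{|x|>1}|\nabla w|^2-\int_G|\nabla w|^2\Big).
\end{equation}

Let $P_j$ be the Legendre polynomials. For an integer $L$, put $m=(L+1)n$ and consider the multipole
\[
h=\sum_{Ln\le j<m}c_j|x|^{-j-1}P_j(x_3/|x|),\qquad\sum|c_j|^2=1 .
\]
By orthogonality, $\int_{|x|>1}|\nabla h|^2\le4\pi$. On each ray, the radial derivative of $h$ is $|x|^{-Ln-2}$ times a polynomial in $1/|x|$ of degree less than $n$. The coefficients of such a polynomial are bounded by $C^n$ times its $L^2$-norm on a fixed interval. Furthermore $\int_OP_j^2\ge c/(j+1)$, by Laplace's asymptotic formula. It follows that
\[
\int_G|\nabla h|^2\ge C^{-n}d^{-2Ln},
\]
with $C$ independent of $L$. Fix $L$ so that this is at least $100$ for all $n$.

Next we replace $h$ by the potential of a line charge. Let $\rho$ be the polynomial density on $[-\ell,\ell]$, of degree less than $2m$, with moments $\int t^j\rho(t)\,dt=4\pi c_j$ for $j<2m$. Here $c_j=0$ outside the range above. Expansion in the polynomials $P_j(t/\ell)$ gives $\|\rho\|\le(C/\ell)^m$, with an absolute constant $C$. Regard $\rho$ as a charge on the axis. The multipole expansion of $\Phi\rho-h$ then begins at order $2m$, so for $\ell<s/2$,
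\[
\|\nabla(\Phi\rho-h)\|_{L^2(|x|>s)}\le C_s(C/\ell)^m(\ell/s)^{2m}.
\]
Fix $\ell$ so small that this is at most $1$ for all $n$.

Finally let $w=\Phi(g_\Lambda\otimes\rho)$. For large $\Lambda$,
\[
\|\nabla(w-\Phi\rho)\|_{L^2(|x|>s)}\le Ce^{-\Lambda}\|\rho\|,\qquad\eta(w)^2\le C\Lambda^{-1}\|\rho\|^2,\qquad E(w)\le C\Lambda\|\rho\|^2 .
\]
The first bound follows from the mean value theorem, and the second from Lemma~\ref{lem:line} and \eqref{eq:g}. The third follows from Young's inequality in $x_3$, since the logarithmic energy of $g_\Lambda$ is at most $2\Lambda$.

Take $\Lambda=e^{C'n}$, with $C'$ so large that the first two quantities are at most $1$. Then \eqref{eq:diff} gives $q(w)\le6^2-8^2$. The component $w_0\in\HH_0$ of $w$ thus satisfies
\[
q(w_0)\le q(w)+\eta(w)^2\le-1,\qquad E(w_0)\le E(w)\le e^{Cn}.
\]
As $w_0$ depends linearly on $(c_j)\in\mathbb C^n$, the proposition follows.
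\end{proof}

\subsection{Convex polyhedra}
\begin{proof}[Proof of Theorem~\ref{thm:A} ii) and of the first part of Theorem~\ref{thm:C}]
Let $D_+$ be a convex polyhedral cone that is not a wedge or a half-space, and let $e$ be any of its edges. Take $R=(2\pi-\beta_e)/\beta_e>1$. Then $W_-\cap D_+$ is empty while $W_+\cap D_-$ is not, so Proposition~\ref{prop:crit} gives $\max\sigma(K^*_\Gamma)>\kappa_e$. Since all $\kappa_e$ are positive, $\mu_+>\kappa$.

Every edge of a convex polyhedron is an edge of such a tangent cone. Hence $a<0<\kappa_e<b$ for all $e$, and part i) applies at both endpoints.
\end{proof}

\begin{remark}
The number of isolated eigenvalues cannot be bounded in terms of the tangent cones. Consider the box $(0,1)^2\times(0,\delta)$, for which $[a,b]$ is independent of $\delta$, and let $0\ne\varphi\in C_c^\infty((0,1)^2)$. Prescribe the boundary values $\varphi$ on both large faces, and zero elsewhere. The interior energy is then $O(\delta)$, and the exterior energy is bounded below. With the values $\varphi$ and $-\varphi$, as in \cite{GHS}, the interior energy is at least $4\|\varphi\|^2/\delta$, and the exterior energy is bounded above. By the min-max principle, the number of eigenvalues on each side of $[a,b]$ tends to infinity as $\delta\to0$.
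\end{remark}

\subsection{Non-convex examples}
We sharpen part of the edge of a right-angled wedge by cutting away two tetrahedra. Let $\alpha=\pi/24$, and consider the Lipschitz graph domain
\[
\Omega_\infty=\Big\{x_1>\max\Big(|x_2|,\ \min\Big(|x_2|\cot\alpha,\ \frac{1-|x_3|+|x_2|}2\Big)\Big)\Big\}.
\]
Its edge $e=\{r=0,\ |x_3|<1\}$ has angle $\pi/12$, so that $k=23$ and $\kappa_e=11/24$.

On $[0,\pi/4]$, the function $l(\phi)=2\cos\phi-\sin\phi$ satisfies $0<l\le2$ and $l'\le-1$. We have $\Omega_\infty=\{|\phi|<h(r,x_3)\}$, where $h$ is the solution of $l(h)=(1-|x_3|)/r$, truncated to $[\alpha,\pi/4]$. Implicit differentiation gives $r|\nabla h|\le\sqrt5$. Define a map $\Psi$ from the exterior onto $\Omega_\infty$ by keeping $r$, $x_3$ and the sign of $\phi$, and replacing $|\phi|\in[h,\pi]$ by
\[
\max\big((\pi-|\phi|)/23,\ 2h-|\phi|\big).
\]
This expression decreases from $h$ to $0$. Thus $\Psi$ is a Lipschitz homeomorphism that fixes the boundary.

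Where the first entry is the larger one, $D\Psi=\operatorname{diag}(1,-1/23,1)$ in cylindrical frames. Where the second is larger, $|\det D\Psi|=1$ and $\|D\Psi\|^2\le2+4r^2|\nabla h|^2\le22$. In both cases $\|D\Psi\|^2\le23|\det D\Psi|$. With $D_+=\Omega_\infty$, we conclude that
\begin{equation}\label{eq:23}
E_-(u\circ\Psi)\le23E_+(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We begin with the last assertion. Apply \eqref{eq:ext} and \eqref{eq:23} to test functions concentrated near a vertex of $\Omega_\infty$. By dilation invariance and density, each tangent cone of $\Omega_\infty$ is admissible for $R=23$. The octant is admissible for $R\geq7$, as the extension $u(|x_1|,|x_2|,|x_3|)$ shows. Hence the Lipschitz polyhedron
\[
\Omega_\infty\cap\{x_1+|x_2|<4,\ |x_3|<2\}
\]
has $b\le11/24$. Since $b\ge\kappa_e=11/24$, equality holds.

Now let $\Omega$ be any polyhedron with a resonant edge $e$ for one of the choices \eqref{eq:choice}, and let $x_0$ be the midpoint of $e$. Take a small tetrahedron in $D_+\cap W_+$ whose base lies in the interior of a face adjacent to $e$, and which is closer to $x_0$ than $W_-\cap D_+$ is. We choose it so flat that its other faces have slope at most $\delta$ over the base, and we transfer it to $D_-$.

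The old tangent cones at vertices are unchanged. The four new ones are graphs of slope at most $\delta$. Vertical reflection in such a graph preserves volume and has Lipschitz constant at most $1+2\delta$, so by \eqref{eq:ext} the new spectra lie in $[-C\delta,C\delta]$. For small $\delta$, \eqref{eq:ess} shows that $[a,b]$ is unchanged. Proposition~\ref{prop:crit} and the min-max principle complete the proof.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:C}]
Let $D$ be the link of the tangent cone of $\Omega_\infty$ at $(0,0,-1)$, and take $R=23$ and $V=1/4$. Let $\theta$ be the polar angle measured from $e$. Then $D_+=\{|\phi|<h(\theta)\}$, where $h=\pi/4$ for $\theta\ge\pi/2$, and $h=\alpha$ for $\theta\le\theta_1:=\operatorname{arccot}l(\alpha)$. Let $\mathcal U$ be a small disc centred on the side $\phi=\alpha$, with closure in $\{0<\theta<\theta_1\}$. We claim that
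\begin{equation}\label{eq:strict}
\|u\|^2_{H^1(\mathcal U)}\le Cp(u).
\end{equation}

It suffices to consider $u\in\HH_0$ with $p(u)\le1$. The map $\Psi$ acts on the link. The computation leading to \eqref{eq:23}, combined with \eqref{eq:ext}, gives
\[
B_+(u)+\|u\|^2_{L^2(O)}+\tfrac12E_-(u-u\circ\Psi)\le p(u)\le1,
\]
where $O=\{\theta>\pi/2,\ \alpha<|\phi|<\pi/4\}$. Indeed, $O$ lies in the image of the region where $\|D\Psi\|^2\le22$.

Put $u^\sharp(\theta)=\int\vartheta u\,d\phi$, where $\vartheta\in C_c^\infty(-\alpha,\alpha)$ has integral $1$. The first two terms above bound $u^\sharp$ in $L^2(\pi/2,3\pi/4)$. They also bound
\[
(-\Delta+\tfrac14)u^\sharp=-\frac1{\sin^2\theta}\int\vartheta'\,\partial_\phi u\,d\phi
\]
in $L^2_{\mathrm{loc}}(0,\pi)$. This is an ordinary differential equation, so $u^\sharp$ is bounded in $L^2_{\mathrm{loc}}(0,\pi)$. Using the first and third terms, we see that $u$ is bounded in $L^2$ away from the poles. Now \eqref{eq:mult} and Lemma~\ref{lem:wedge} with $k=1$ give \eqref{eq:strict}.

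Let $\Xi$ be a $(1+\delta)$-bi-Lipschitz homeomorphism of $S^2$ which is the identity outside $\mathcal U$ and makes a shallow triangular notch in $D_+$. Such a map is given by a piecewise affine shear in gnomonic coordinates. Put $D'=\Xi(D)$. For small $\delta$, the cone over $D'_+$ is again a Lipschitz graph domain. Given $u'\in H^1(S^2)$, let $u$ be the function with $u=u'\circ\Xi$ on $D_+$ and $u_-=0$. By \eqref{eq:strict},
\[
q'(u\circ\Xi^{-1})\ge q(u)-C\delta\|u\|^2_{H^1(\mathcal U)}\ge(1-C'\delta)p(u)\ge0
\]
if $\delta$ is small. By \eqref{eq:ext}, the new cone satisfies $\max\sigma(H(0))\le11/24$. Since $\kappa\in\sigma(H(0))$ and $\kappa\ge\kappa_e=11/24$, we have $\max\sigma(H(0))=\kappa=11/24$.

On the other hand, the notch lies in $\{\theta<\theta_1\}$, whereas $W_-\cap D'_+$ lies in $\{\theta\ge\theta_1\}$, and $\theta_1<\pi/2$. Proposition~\ref{prop:crit} therefore applies to the cone over $D'$, and gives $\mu_+>11/24$.
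\end{proof}

\end{document}
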